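\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Injectivity of spherical means]{Injectivity of spherical means on two step nilpotent Lie groups}
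\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of $p$ for which the standard, the bi-spherical and the homogeneous spherical means are injective on $L^p(G)$, where $G$ is an arbitrary two step nilpotent Lie group. In all three cases the range is $1\le p\le \frac{2N}{N-1}$, $p<\infty$, where $N$ is the dimension of the union of the stabilizers of the generic coadjoint orbits. On $H$-type groups this confirms a conjecture of Narayanan, Sanjay and Yasser on the homogeneous means. Injectivity in the same range is also proved for the averages over the orbits of a nilpotent Gelfand pair.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Can a function be recovered from its averages over all the spheres of one fixed radius? On $\R^d$ the answer depends on its size at infinity. A suitably dilated Bessel function has vanishing averages, and it lies in $L^p$ exactly when $p>\frac{2d}{d-1}$. Thangavelu \cite{T94} showed that for $1\le p\le\frac{2d}{d-1}$ no nonzero function in $L^p(\R^d)$ has vanishing averages. Without a condition at infinity one needs two radii (see \cite{Z}).

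On the Heisenberg group $\mathbb H^n$ one radius suffices for all $p<\infty$. This was also proved in \cite{T94}, by means of the summability theorem of Strichartz \cite{Str}. See \cite{ABCP} for bounded functions, and \cite{SR} for Gelfand pairs associated to $\mathbb H^n$.

Narayanan, Sanjay and Yasser \cite{NSY} treated $H$-type groups with center of dimension $m\geq2$. They proved that three kinds of spherical means are injective on $L^p$ for $1\le p\le\frac{2m}{m-1}$. They showed that this range is sharp for two of them and conjectured that it is sharp for the third. For the larger class of M\'etivier groups, Dalai and Srivastava \cite{DS} obtained injectivity of the standard means for $1\le p\le2$. They left $p>2$ open, since the summability method leads there to singular integrals which need not be of Calder\'on--Zygmund type.

In this paper we settle the question for all three means on every two step group. Let $G$ be a connected, simply connected Lie group with Lie algebra $\mathfrak g=\fv\oplus\fz$, where $[\fv,\fv]=\fz\ne0$ and $[\mathfrak g,\fz]=0$. Put $d=\dim\fv$, $m=\dim\fz$, and fix arbitrary inner products on $\fv$ and $\fz$. In exponential coordinates
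\[
(x,t)(y,s)=(x+y,\ t+s+\tfrac12[x,y]),
\]
and Lebesgue measure is a Haar measure. We write $f*\mu(g)=\int f(gg'^{-1})\,d\mu(g')$. For $\lambda\in\fz$ define the skew-symmetric map $J_\lambda$ on $\fv$ by $\la J_\lambda x,y\ra=\la\lambda,[x,y]\ra$. Let $2n$ be the largest rank of the maps $J_\lambda$, and set
\begin{equation}\label{defN}
W=\bigcup_{\rank J_\lambda=2n}\ker J_\lambda,\qquad N=m+\dim W .
\end{equation}
The set $W$ is a semialgebraic cone, so its dimension is well defined. Moreover $W\times\fz$ is the union of the stabilizers in $\mathfrak g$ of the points of the coadjoint orbits of maximal dimension. Hence $N$ depends only on $G$. We call $p$ \emph{admissible} if
\[
1\le p\le\frac{2N}{N-1}\quad\text{and}\quad p<\infty .
\]
When $N=1$ this means $1\le p<\infty$. In the theorems below $1\le p\le\infty$ and $r,s>0$.

Let $\mu_r$ be the normalized surface measure on the sphere $\{(x,0):|x|=r\}$. The functions $f*\mu_r$ are the \emph{standard spherical means} of $f$.

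\begin{thm}\label{first}
The map $f\mapsto f*\mu_r$ is injective on $L^p(G)$ if and only if $p$ is admissible.
\end{thm}

Next, let $\mu_{r,s}$ be the product of the normalized surface measures on $\{|x|=r\}$ and $\{|t|=s\}$. It defines the \emph{bi-spherical means}.

\begin{thm}\label{second}
The map $f\mapsto f*\mu_{r,s}$ is injective on $L^p(G)$ if and only if $p$ is admissible.
\end{thm}

Finally, let $\delta_r(x,t)=(rx,r^2t)$, and let $\sigma$ be the measure on the Kor\'anyi sphere $\{|x|^4+|t|^2=1\}$ for which
\[
\int_Gf=\int_0^\infty\!\!\int f(\delta_rg)\,d\sigma(g)\,r^{d+2m-1}\,dr .
\]
Its image $\sigma_r$ under $\delta_r$ defines the \emph{homogeneous spherical means}.

\begin{thm}\label{third}
The map $f\mapsto f*\sigma_r$ is injective on $L^p(G)$ if and only if $p$ is admissible.
\end{thm}

If some $J_\lambda$ is invertible then $N=m$. Thus on M\'etivier groups the range $p\le2$ of \cite{DS} is extended to the optimal range $p\le\frac{2m}{m-1}$. On $H$-type groups we recover the theorems of \cite{NSY}, and the ``only if'' part of Theorem \ref{third} is the conjecture made there. In general the exponent is not $\frac{2m}{m-1}$. For the free two step group on an odd number of generators we have $W=\fv$ and $N=\dim G$. With three generators the critical exponent is therefore $\frac{12}5$, although $\frac{2m}{m-1}=3$. For $\mathbb H^n\times\R^k$ we have $N=k+1$. If one formally allows $\fz=0$, then \eqref{defN} gives the Euclidean value $N=d$.

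The ``if'' parts are cases of a more general statement. Let $\cL$ be the sublaplacian given by the inner product on $\fv$. We say that $\mu$ \emph{commutes with} $\cL$ if $\cL(\phi*\mu)=(\cL\phi)*\mu$ for all $\phi\in C_c^\infty(G)$.

\begin{thm}\label{general}
Let $\mu$ be a compactly supported complex measure on $G$ which commutes with $\cL$ and satisfies $\mu(G)\ne0$. Then $f\mapsto f*\mu$ is injective on $L^p(G)$ for every admissible $p$.
\end{thm}

By Lemma \ref{commute} below, this applies to the invariant probability measure on any $K$-orbit when $(G\rtimes K,K)$ is a Gelfand pair. This answers another question raised in \cite{NSY}.

We use no summability theorem and no singular integrals. Instead we test $f$ against Schwartz functions whose spectrum lies in a thin neighborhood of a hypersurface. This is the method of H\"ormander \cite{H} and Agranovsky and Narayanan \cite{AN} on $\R^d$; see \cite{GIZZ,CP} for recent forms of it. On $G$ the test functions concentrate near $W\times\fz$, which accounts for the number $N$. For the converse we show that the zero set of a suitable eigenvalue of the mean gives rise to a hypersurface with $N-1$ nonzero principal curvatures. The influence of $\ker J_\lambda$ on decay rates was observed, for the Schr\"odinger equation, by Bahouri, Fermanian Kammerer and Gallagher \cite{BFG}, whose estimates assume a rank condition on $G$. Here the required curvature comes from a second order term in the eigenvalue, and it is present on every group.

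The paper is organized as follows. Section 2 contains the notation and the known results that we use. In Section 3 we prove the $L^p$ estimates for superpositions of eigenfunctions of $\cL$. The theorems are proved in Section 4.

\section{Preliminaries}

Let $v_1,\dots,v_d$ be an orthonormal basis of $\fv$. The corresponding left and right invariant vector fields are
\[
X_j=\partial_{x_j}+\tfrac12\la[x,v_j],\nabla_t\ra,\qquad \widetilde X_j=\partial_{x_j}-\tfrac12\la[x,v_j],\nabla_t\ra .
\]
We put $\cL=-\sum X_j^2$ and $\widetilde\cL=-\sum\widetilde X_j^2$. A measure is \emph{radial} if it is invariant under the orthogonal group of $\fv$ acting on $x$. It is \emph{bi-radial} if it is also invariant under the orthogonal group of $\fz$ acting on $t$. The measures $\mu_r$, $\mu_{r,s}$ and $\sigma_r$ are bi-radial.

\begin{lemma}\label{commute}
A compactly supported measure $\mu$ commutes with $\cL$ in each of the following cases.
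\begin{enumerate}
\item $\mu$ is radial.
\item $\mu$ is invariant under a compact group $K$ of automorphisms such that $(G\rtimes K,K)$ is a Gelfand pair, and $\fv$ and its inner product are chosen $K$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\cL(\phi*\mu)=\phi*\cL\mu$ and $(\cL\phi)*\mu=\phi*\widetilde\cL\mu$. If $J_1,\dots,J_m$ correspond to an orthonormal basis of $\fz$, then $\widetilde\cL-\cL=2\sum_k\partial_{t_k}\la J_kx,\nabla_x\ra$. The vector fields $\la J_kx,\nabla_x\ra$ generate rotations, so they annihilate $\mu$.

(2) The $K$-invariant test functions commute under convolution. By regularization, so do the compactly supported $K$-invariant distributions. Both $\mu$ and the convolution kernel of $\cL$ are such distributions.
\end{proof}

We recall the structure of $J_\lambda$ for generic $\lambda$ (compare \cite{MM}). Let $k_0$ be the largest number of distinct complex eigenvalues of a map $J_\lambda$. This number is attained exactly where the homogeneous polynomial $D(\lambda)=\det(\tr J_\lambda^{i+j})_{0\le i,j<k_0}$ is nonzero. Put $\Omega=\{D\neq0\}$. On $\Omega$ the multiplicities are locally constant, the eigenvalues and eigenprojections are real analytic, and the rank is $2n$. Put $\ell=d-2n$, and let $P_\lambda$ be the orthogonal projection onto $\ker J_\lambda$.

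Applying the Gram--Schmidt process in each eigenspace, we can cover $\Omega$ by connected open cones $U$, called \emph{charts}, which carry the following data. There are analytic functions $b_1\ge\dots\ge b_n>0$ on $U$, homogeneous of degree one. There is also an orthonormal basis of $\fv$, analytic in $\lambda$ and homogeneous of degree zero, in which $x\in\fv$ has coordinates $(z,u)\in\C^n\times\R^\ell$, $z_j=x_j+ix_j'$, with
\[
\la J_\lambda x,y\ra=\sum_{j=1}^n b_j(\lambda)(x_jy_j'-x_j'y_j).
\]
The coordinates $z$ and $u$ depend on $\lambda$. We identify $\R^\ell$ with $\ker J_\lambda$ through this basis, and we write $\sqrt b\,z=(\sqrt{b_1}z_1,\dots,\sqrt{b_n}z_n)$.

\begin{lemma}\label{dimension}
Let $\kappa=\max_{\xi\in W}\dim[\xi,\fv]$.
\begin{enumerate}
\item $N=m+\ell+\kappa$, and the maximum is attained at some $\xi_0\in\ker J_{\omega_0}$ with $\omega_0\in\Omega$.
\item Let $\theta_\eps(x,t)=1+\dist(x,W)+\eps|x|+\eps|t|$ for $0<\eps<1$. Then $\int_G\theta_\eps^{-k}\le C_k\,\eps^{-N}$ for $k>d+m$.
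\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(\lambda,\xi)$ with $\rank J_\lambda=2n$ and $J_\lambda\xi=0$ form a semialgebraic manifold of dimension $m+\ell$, which projects onto $W$. The kernel of the differential of this projection is $\{\dot\lambda:J_{\dot\lambda}\xi=0\}=[\xi,\fv]^\perp$. So its rank is $\ell+\dim[\xi,\fv]$. The dimension of the image is the maximal rank. The maximal rank is attained on an open set, and $\Omega$ is dense. This gives (1).

The Zariski closure of $W$ has the same dimension $w$ as $W$ \cite[Section 2.8]{BCR}. By Wongkew's theorem \cite{W}, the $\delta$-neighborhood of a real algebraic set of dimension $w$ in $\R^d$ meets a ball of radius $R\ge\delta$ in a set of measure at most $CR^w\delta^{d-w}$. Hence $\{\theta_\eps\le R\}$ has measure at most $C(R/\eps)^{w+m}R^{d-w}=CR^{d+m}\eps^{-N}$ for $R\ge1$, and (2) follows.
\end{proof}

Next we recall the special Hermite functions (see \cite[Chapter 1]{T93}). For $z=x+ix'\in\C^n$ let $\pi(z)h(v)=e^{i(x'\cdot v+x\cdot x'/2)}h(v+x)$ on $L^2(\R^n)$. Let $h_\alpha$, $\alpha\in\mathbb N^n$, be the normalized Hermite functions, and put $\Phi_{\alpha\beta}(z)=\la\pi(z)h_\alpha,h_\beta\ra$. Each $\Phi_{\alpha\beta}$ is a polynomial times $e^{-|z|^2/4}$. The functions $(2\pi)^{-n/2}\Phi_{\alpha\beta}$ form an orthonormal basis of $L^2(\C^n)$, and they are eigenfunctions of $-\Delta+\frac14|z|^2$ with eigenvalues $|\alpha|+|\beta|+n$. For $\alpha\ne\beta$ the mean of $\Phi_{\alpha\beta}$ over each orbit of the torus $z_j\mapsto e^{i\vartheta_j}z_j$ is zero, while
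\begin{equation}\label{laguerre}
\Phi_{\alpha\alpha}(z)=e^{-|z|^2/4}\prod_{j=1}^nL_{\alpha_j}(\tfrac12|z_j|^2),
\end{equation}
where $L_k$ are the Laguerre polynomials.

The last result that we need is a consequence of a theorem of Littman.

\begin{thm}\label{littman}
Let $\Sigma$ be a smooth hypersurface in a Euclidean space, with at least $N-1$ nonzero principal curvatures at some point. There are a neighborhood of this point and an integer $k$ such that, for all smooth $\psi$ supported in this neighborhood,
\[
\|\widehat{\psi\,d\Sigma}\|_p\le C_p\|\psi\|_{C^k}\qquad\text{if }p>\tfrac{2N}{N-1}\text{ or }p=\infty .
\]
\end{thm}

\begin{proof}
Let $\|\psi\|_{C^k}=1$ with $k$ large. Littman's theorem \cite{L} states that $|\widehat{\psi\,d\Sigma}(y)|\le C(1+|y|)^{-(N-1)/2}$. Writing $\Sigma$ as a graph and using Plancherel's theorem on parallel hyperplanes, we get $\int_{|y|\le R}|\widehat{\psi\,d\Sigma}|^2\le CR$. So the integral of the $p$-th power over $R\le|y|\le2R$ is at most $CR^{1-(p-2)(N-1)/2}$. The exponent is negative when $p>\frac{2N}{N-1}$, and we sum over dyadic $R$.
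\end{proof}

\section{Spectral decomposition and $L^p$ estimates}

Fix a chart $U$. For $(\lambda,\xi)\in U\times\R^\ell$ the formula
\[
\pi_{\lambda,\xi}(x,t)=e^{i\la\lambda,t\ra+i\la\xi,u\ra}\,\pi(\sqrt b\,z)
\]
defines a unitary representation of $G$, in which
\begin{equation}\label{eigenL}
d\pi_{\lambda,\xi}(\cL)h_\alpha=E_\alpha h_\alpha,\qquad E_\alpha=|\xi|^2+\sum_{j=1}^n(2\alpha_j+1)b_j(\lambda).
\end{equation}
Its matrix coefficients are
\[
e^{\lambda,\xi}_{\alpha\beta}(x,t)=\la\pi_{\lambda,\xi}(x,t)h_\alpha,h_\beta\ra=e^{i\la\lambda,t\ra+i\la\xi,u\ra}\,\Phi_{\alpha\beta}(\sqrt b\,z).
\]
For $a\in C_c^\infty(U\times\R^\ell)$ we define
\[
T_{\alpha\beta}a=\int\!\!\int a(\lambda,\xi)\,e_{\alpha\beta}^{\lambda,\xi}\,d\xi\,d\lambda .
\]
The following lemma takes the place of Abel summability.

\begin{lemma}\label{complete}
The operators $T_{\alpha\beta}$ map $C_c^\infty(U\times\R^\ell)$ continuously into $\mathcal S(G)$. Let $f\in L^p(G)$, $1\le p\le\infty$, and suppose that $\int_Gf\,T_{\alpha\beta}a=0$ for all charts and all $\alpha,\beta,a$. If $\widehat\psi\in C_c^\infty(\fv)$, then the function
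\[
f_\psi(t)=\int_\fv f(x,t)\psi(x)\,dx
\]
lies in $L^p(\fz)$, and its Fourier transform is supported in $\{D=0\}$.
\end{lemma}

\begin{proof}
Consider the Schwartz functions $A(z,\lambda,\xi)$ which vanish for $(\lambda,\xi)$ outside a given compact subset of $U\times\R^\ell$. For these put
\[
TA(x,t)=\int\!\!\int e^{i\la\lambda,t\ra+i\la\xi,u\ra}A(\sqrt b\,z,\lambda,\xi)\,d\xi\,d\lambda .
\]
The map $T$ is composed of a Fourier transform in $\xi$, an invertible linear change of variables depending smoothly on $\lambda$, and a Fourier transform in $\lambda$. So it is continuous into $\mathcal S(G)$. Since $T_{\alpha\beta}a=T(\Phi_{\alpha\beta}\otimes a)$, the first claim follows.

The expansion $A=\sum\Phi_{\alpha\beta}\otimes a_{\alpha\beta}$ is an eigenfunction expansion for the harmonic oscillator in $z$, so it converges in the Schwartz topology. Hence $\int f\,TA=0$ for every $A$. Inverting the first two steps in the definition of $T$, we see that $\psi(x)\int e^{i\la\lambda,t\ra}\chi(\lambda)\,d\lambda$ is of the form $TA$ whenever $\chi\in C_c^\infty(U)$. As the charts cover $\Omega=-\Omega$, the Fourier transform of $f_\psi$ vanishes on $\Omega$. H\"older's inequality gives $f_\psi\in L^p(\fz)$.
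\end{proof}

Next we show that the spectrum of a function in $L^p$, with $p$ admissible, cannot lie in an analytic set.

\begin{prop}\label{thin}
Let $p\ge2$ be admissible.
\begin{enumerate}
\item Let $f\in L^p(G)$, and consider the distribution $\Lambda(a)=\int_Gf\,T_{\alpha\beta}a$ on $U\times\R^\ell$. If $\Lambda$ is supported in the zero set of a real analytic function $M\not\equiv0$, then $\Lambda=0$.
\item Let $f\in L^p(\fz)$. If $\Lambda=\widehat f$ is supported in the zero set of a polynomial $M\not\equiv0$, then $f=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose in either case that $\Lambda\ne0$. Choose a point of its support at which the order of vanishing $j\ge1$ of $M$ is least. All derivatives of $M$ of order $j-1$ vanish on the support. The real or imaginary part $\varphi$ of one of them has nonzero gradient at the chosen point. Take a test function $a$, supported where $\nabla\varphi\ne0$, with $\Lambda(a)=1$. Put $a_\eps=a\,\chi(\varphi/\eps)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Then, for $0<\eps<1$,
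\begin{equation}\label{cutoff}
\Lambda(a_\eps)=1,\qquad\|\partial^\gamma a_\eps\|_2\le C_\gamma\,\eps^{\frac12-|\gamma|}\quad\text{for all }\gamma .
\end{equation}

In case (1) let $K_\eps=T_{\alpha\beta}a_\eps$, and let $\theta_\eps$ be the weight of Lemma \ref{dimension}. In case (2) let $K_\eps=\widehat{a_\eps}$ and $\theta_\eps=1+\eps|t|$. In both cases $\int fK_\eps=1$. We claim that for all large $k$
\begin{equation}\label{weights}
\|\theta_\eps^kK_\eps\|_2\le C_k\,\eps^{1/2},\qquad\int\theta_\eps^{-k}\le C_k\,\eps^{-N}.
\end{equation}
In case (2) this follows from Plancherel's theorem and $m\le N$. In case (1) the second bound is Lemma \ref{dimension}.

To prove the first bound in case (1), write
\[
K_\eps(x,t)=\int e^{i\la\lambda,t\ra}\,\Phi_{\alpha\beta}(\sqrt b\,z)\,\widetilde{a_\eps}(\lambda,u)\,d\lambda,\qquad \widetilde a(\lambda,u)=\int e^{i\la\xi,u\ra}a(\lambda,\xi)\,d\xi .
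\]
Let $\Psi$ be a Schwartz function and let $a'$ be supported in the support of $a$. The change of variables $x\mapsto(z,u)$ is orthogonal for each $\lambda$. So the function $\Psi(\sqrt b\,z)\widetilde{a'}(\lambda,u)$ has norm at most $C_\Psi\|a'\|_2$ in $L^2(dx\,d\lambda)$. Consider three operations on functions of this form.
\begin{itemize}
\item Multiplication by a component of $z$ changes $\Psi$ and multiplies $a'$ by a smooth function.
\item Multiplication by a component of $u$ differentiates $a'$ once.
\item Differentiation in $\lambda$, with $x$ fixed, gives a finite sum of terms of the same form in which $a'$ is differentiated at most once and multiplied by a smooth function. Indeed, the $\lambda$-derivatives of $(\sqrt b\,z,u)$ are linear in $(\sqrt b\,z,u)$, and $\partial_u$ multiplies $a'$ by $i\xi$.
\end{itemize}
Since $P_\lambda x\in W$, we have $\dist(x,W)\le|z|$. Also $|x|\le|z|+|u|$. Plancherel's theorem in $t$ and \eqref{cutoff} now show that $K_\eps$, $\dist(x,W)^kK_\eps$, $(\eps|x|)^kK_\eps$ and $(\eps|t|)^kK_\eps$ all have $L^2$ norm $O(\eps^{1/2})$. This proves \eqref{weights}.

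Let $\frac1r=\frac12-\frac1p$. As $p$ is admissible, $N/r\le\frac12$. By H\"older's inequality,
\[
\|K_\eps\|_{p'}\le\|\theta_\eps^kK_\eps\|_2\,\|\theta_\eps^{-k}\|_r\le C\eps^{\frac12-\frac Nr}\le C .
\]
Moreover $\|K_\eps\|_2\to0$. Since $L^2\cap L^p$ is dense in $L^p$, it follows that $\int fK_\eps\to0$. This is a contradiction.
\end{proof}

In the opposite direction, a sufficiently curved hypersurface does carry the spectrum of a function in $L^p$ when $p$ is not admissible.

\begin{prop}\label{curved}
Let $\Sigma_0\subset U\times\R^\ell$ be a smooth hypersurface through $(\lambda_0,\xi_0)$, and put
\[
\Sigma=\{(\eta,\lambda)\in\fv\times U:(\lambda,P_\lambda\eta)\in\Sigma_0\}.
\]
Suppose that $\Sigma$ has at least $N-1$ nonzero principal curvatures at $(\xi_0,\lambda_0)$. Let $\varsigma$ be a measure on $\Sigma_0$ with smooth density, supported sufficiently close to $(\lambda_0,\xi_0)$. Then $f=\int e_{\alpha\alpha}^{\lambda,\xi}\,d\varsigma(\lambda,\xi)$ lies in $L^p(G)$ for every $p$ which is not admissible.
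\end{prop}

\begin{proof}
Let $\fv_0=\ran J_{\lambda_0}$. For $\lambda$ near $\lambda_0$ the map $J_\lambda:\fv_0\to\ran J_\lambda$ is an isomorphism. Therefore $(y,\lambda,\xi)\mapsto(\xi+J_\lambda y,\lambda)$, with $y\in\fv_0$ and $(\lambda,\xi)\in\Sigma_0$, parametrizes $\Sigma$. By Fourier inversion on $\ran J_\lambda$,
\[
\Phi_{\alpha\alpha}(\sqrt b\,z)=\int_{\fv_0}e^{i\la J_\lambda y,x\ra}A(y,\lambda)\,dy,
\]
where $A$ is smooth and all its derivatives decrease rapidly in $y$. Take $\chi\in C_c^\infty(\fv_0)$ supported near $0$, with integral one. Insert $1=\int\chi(y-y_0)\,dy_0$ and replace $y$ by $y+y_0$. Since $\la J_\lambda y_0,x\ra=\la\lambda,[y_0,x]\ra$, we get
\[
f(x,t)=\int_{\fv_0}f_{y_0}(x,t+[y_0,x])\,dy_0,
\]
where
\[
f_{y_0}(x,t)=\int\!\!\int e^{i\la\lambda,t\ra+i\la\xi+J_\lambda y,x\ra}\chi(y)A(y+y_0,\lambda)\,dy\,d\varsigma .
\]
Each $f_{y_0}$ is the inverse Fourier transform of a smooth density on $\Sigma$, supported in a fixed small neighborhood of $(\xi_0,\lambda_0)$. The $C^k$ norms of these densities decrease rapidly in $y_0$. By Theorem \ref{littman} so does $\|f_{y_0}\|_p$. The maps $(x,t)\mapsto(x,t+[y_0,x])$ preserve measure, and Minkowski's inequality finishes the proof.
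\end{proof}

\section{Injectivity of spherical means}

For a compactly supported measure $\mu$ put $\cR\phi(g)=\int\phi(gg')\,d\mu(g')$. This is the transpose of $f\mapsto f*\mu$. On a chart define
\[
M_{\gamma\alpha}(\lambda,\xi)=\la\pi_{\lambda,\xi}(\mu)h_\alpha,h_\gamma\ra=\int e^{\lambda,\xi}_{\alpha\gamma}\,d\mu .
\]
These functions are real analytic on $U\times\R^\ell$, and
\begin{equation}\label{action}
\cR e^{\lambda,\xi}_{\alpha\beta}(g)=\la\pi_{\lambda,\xi}(g)\pi_{\lambda,\xi}(\mu)h_\alpha,h_\beta\ra=\sum_\gamma M_{\gamma\alpha}(\lambda,\xi)\,e_{\gamma\beta}^{\lambda,\xi}(g).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Let $f\in L^p(G)$ and $f*\mu=0$. If $p<2$, we replace $f$ by $\phi*f\in L^2(G)$, where $\phi$ runs through a smooth approximate identity. So we may assume that $p\ge2$.

Fix a chart $U$. By transposition, $\cR$ commutes with $\cL$ on $C^\infty(G)$. Evaluate $\cR\cL e_{\alpha\gamma}^{\lambda,\xi}=\cL\cR e_{\alpha\gamma}^{\lambda,\xi}$ at the identity, using \eqref{eigenL} and $\cR e_{\alpha\gamma}^{\lambda,\xi}(g)=\la\pi_{\lambda,\xi}(\mu)h_\alpha,\pi_{\lambda,\xi}(g^{-1})h_\gamma\ra$. This gives
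\[
(E_\alpha-E_\gamma)M_{\gamma\alpha}=0 .
\]
Call $\alpha$ and $\gamma$ equivalent if $E_\alpha\equiv E_\gamma$ on $U\times\R^\ell$. Each equivalence class $I$ is finite, because all the $b_j$ are positive. By analyticity, $M_{\gamma\alpha}\equiv0$ unless $\alpha$ and $\gamma$ are equivalent.

Fix $I$ and $\beta$, and put $\Lambda_\alpha(a)=\int f\,T_{\alpha\beta}a$ for $\alpha\in I$. By \eqref{action},
\[
0=\int(f*\mu)\,T_{\alpha\beta}a=\int f\,\cR T_{\alpha\beta}a=\sum_{\gamma\in I}\Lambda_\gamma(M_{\gamma\alpha}a).
\]
Let $M=\det(M_{\gamma\alpha})_{\gamma,\alpha\in I}$. Cramer's rule gives $M\Lambda_\gamma=0$ for all $\gamma\in I$. As $s\to0^+$, we have $e_{\alpha\gamma}^{s\lambda,0}\to\delta_{\alpha\gamma}$ locally uniformly on $G$. Hence $M(s\lambda,0)\to\mu(G)^{\#I}\neq0$, and $M\not\equiv0$. By Proposition \ref{thin}(1), all the $\Lambda_\gamma$ vanish.

Lemma \ref{complete} now shows that each $f_\psi$ has its spectrum in $\{D=0\}$. By Proposition \ref{thin}(2), $f_\psi=0$. The functions $\psi$ are dense in $\mathcal S(\fv)$, so $f=0$.
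\end{proof}

Together with Lemma \ref{commute}, this proves the ``if'' parts of Theorems \ref{first}--\ref{third}. We turn to the sharpness. For a compactly supported bi-radial probability measure $\mu$, define entire functions $F$ and $F_1$, real on the real axis, by
\[
F(|\eta|^2)=\int e^{i\la\eta,x\ra}\,d\mu(x,t),\qquad F_1(|\eta|^2)=-\frac1{2m}\int|t|^2e^{i\la\eta,x\ra}\,d\mu(x,t).
\]

\begin{prop}\label{criterion}
Suppose that $F$ has a simple zero $\rho>0$ such that the quadratic form
\[
q(\omega)=\tfrac14F''(\rho)\tr(J_\omega^*J_\omega)+F_1(\rho)|\omega|^2
\]
is positive definite or negative definite on $\fz$. Then there is a continuous function $f\neq0$ with $f*\mu=0$ which lies in $L^p(G)$ for every $p$ that is not admissible.
\end{prop}

\begin{proof}
Since $\mu$ is radial, averaging over the torus shows that $M_{\gamma\alpha}=0$ for $\gamma\ne\alpha$. Since $\mu$ is also invariant under $g\mapsto g^{-1}=-g$, \eqref{action} gives $e^{\lambda,\xi}_{\alpha\alpha}*\mu=M_{\alpha\alpha}(\lambda,\xi)e_{\alpha\alpha}^{\lambda,\xi}$. It is therefore enough to find $\alpha$ and a hypersurface $\Sigma_0\subset\{M_{\alpha\alpha}=0\}$ satisfying the hypothesis of Proposition \ref{curved}. Indeed, if $\varsigma$ is a probability measure, the function $f$ of that proposition then has $f*\mu=0$ and $f(0,0)=1$.

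Take $\omega_0$ and $\xi_0$ as in Lemma \ref{dimension}(1), and rescale them so that $|\xi_0|^2+b_1(\omega_0)=\rho$. We work in a chart containing $\omega_0$, with
\[
\alpha=(k,0,\dots,0),\qquad\eps=\frac1{2k},\qquad\lambda=\eps\omega,
\]
where $k$ is large and $\omega$ is near $\omega_0$. Put $S=b_1+\dots+b_n$.

\smallskip
\emph{Step 1: expansion of the eigenvalue.} Let $\mathcal A(r)$ be the mean of $e_{\alpha\alpha}^{\lambda,\xi}(x,0)$ over $|x|=r$. It is bounded for real $r$, and it is an entire function $\sum c_jr^{2j}$. From \eqref{laguerre} and the formula $\int_0^\infty e^{-sv}L_k(v)\,dv=(s-1)^ks^{-k-1}$ we obtain, for $\tau>0$,
\[
\mathcal G(\tau):=(4\pi\tau)^{-d/2}\int_\fv e^{-|x|^2/4\tau}\mathcal A(|x|)\,dx=e^{-\tau|\xi|^2}\prod_{j=1}^n\frac{(1-\tau b_j(\lambda))^{\alpha_j}}{(1+\tau b_j(\lambda))^{\alpha_j+1}} .
\]
Expanding the integral as $\tau\to0^+$, we see that the $j$-th Taylor coefficient of $\mathcal G$ is $4^j(d/2)_j\,c_j$, where $(\cdot)_j$ is the rising factorial. For small $\eps$ the right side is holomorphic on $|\tau|\le1$. Hence
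\[
\mathcal A(r)=\mathcal C_r\mathcal G:=\frac1{2\pi i}\oint_{|\tau|=1}\mathcal G(\tau)\sum_{j\ge0}\frac{(r^2/4\tau)^j}{(d/2)_j}\,\frac{d\tau}\tau .
\]
In the same way, $\mathcal C_r(e^{-\tau|\eta|^2})$ is the mean of $e^{i\la\eta,x\ra}$ over $|x|=r$. Consequently
\begin{equation}\label{moments}
\int\mathcal C_{|x|}\big((-\tau)^je^{-\tau E}\big)\,d\mu=F^{(j)}(E),\qquad-\frac1{2m}\int|t|^2\,\mathcal C_{|x|}(e^{-\tau E})\,d\mu=F_1(E).
\end{equation}

From now on the $b_j$ and $S$ are evaluated at $\omega$. With $s=|\xi|^2$ and $E=s+b_1+\eps S$, we have
\begin{align*}
\mathcal G(\tau)&=\exp\big(-\tau s-\eps^{-1}\operatorname{artanh}(\eps\tau b_1)\big)\prod_j(1+\eps\tau b_j)^{-1}\\
&=e^{-\tau E}\Big(1+\eps^2\Big(\frac{\tau^2}2\sum_jb_j^2-\frac{\tau^3}3b_1^3\Big)+O(\eps^3)\Big).
\end{align*}
The first expression is analytic in $(\eps,s,\omega)$ near $(0,|\xi_0|^2,\omega_0)$, uniformly for $|\tau|=1$. The mean of $e^{i\la\eps\omega,t\ra}$ over a sphere in $\fz$ is also analytic, and it equals $1-\eps^2|\omega|^2|t|^2/2m+O(\eps^4)$. As $\mu$ is bi-radial, $M_{\alpha\alpha}(\eps\omega,\xi)$ is the integral against $\mu$ of the product of this mean and $\mathcal C_{|x|}\mathcal G$. By \eqref{moments} it is the value, at $\eps=1/2k$ and $s=|\xi|^2$, of a real-valued analytic function
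\begin{equation}\label{expansion}
\mathcal M(\eps,s,\omega)=F(E)+\eps^2\Big(\frac12F''(E)\sum_jb_j^2+\frac13F'''(E)\,b_1^3+F_1(E)|\omega|^2\Big)+O(\eps^3).
\end{equation}

\smallskip
\emph{Step 2: the zero set.} At $(0,|\xi_0|^2,\omega_0)$ we have $\mathcal M=0$ and $\partial_s\mathcal M=F'(\rho)\ne0$. By the implicit function theorem, the zero set nearby is given by $s+H(\omega)=\rho$, where $H$ is analytic in $(\eps,\omega)$. Since $2\sum b_j^2=\tr(J_\omega^*J_\omega)$, \eqref{expansion} yields
\begin{equation}\label{H}
H=b_1+\eps S+\eps^2R+O(\eps^3),\qquad R=\frac{q+\frac13F'''(\rho)\,b_1^3}{F'(\rho)} .
\end{equation}
By analyticity this expansion may be differentiated in $\omega$. As $b_1$ is positive and homogeneous of degree one, there is $\omega_\eps=r_\eps\omega_0$, with $r_\eps\to1$, such that $|\xi_0|^2+H(\omega_\eps)=\rho$. Write $H'$ and $H''$ for the derivatives at $\omega_\eps$. Then
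\begin{equation}\label{radial}
H'\omega_0=b_1(\omega_0)+O(\eps),
\end{equation}
so $H'\neq0$. We let $\Sigma_0$ be the part of $\{(\eps\omega,\xi):|\xi|^2+H(\omega)=\rho\}$ near $(\eps\omega_\eps,\xi_0)$.

The number of nonzero principal curvatures is invariant under invertible linear maps, and $P_{\eps\omega}=P_\omega$. So it remains to show that, for small $\eps$, the hypersurface
\[
\Theta(\eta,\omega):=|P_\omega\eta|^2+H(\omega)=\rho
\]
has at least $N-1$ nonzero principal curvatures at $(\xi_0,\omega_\eps)$.

\smallskip
\emph{Step 3: the second fundamental form.} Write an increment of $\eta$ as $\dot\xi+\dot\zeta$, with $\dot\xi\in\ker J_{\omega_0}$ and $\dot\zeta\in\ran J_{\omega_0}$. Let $B\dot\omega$ be the derivative of $P_\omega\xi_0$ at $\omega_\eps$ in the direction $\dot\omega$. Differentiating $P_\omega^2=P_\omega$ and $J_\omega P_\omega=0$, we find that $B\dot\omega\in\ran J_{\omega_0}$ and $J_{\omega_\eps}B\dot\omega=-J_{\dot\omega}\xi_0$. Hence
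\[
\fa:=\ker B=\{\dot\omega:J_{\dot\omega}\xi_0=0\}=[\xi_0,\fv]^\perp,\qquad\rank B=\kappa,\qquad\omega_0\in\fa .
\]
Now $|P_\omega\eta|^2=|\eta|^2-|(I-P_\omega)\eta|^2$. The vector $(I-P_\omega)\eta$ vanishes at our point, and its differential there is $\dot\zeta-B\dot\omega$. So the tangent space is
\[
\mathcal T=\{(\dot\xi,\dot\zeta,\dot\omega):2\la\xi_0,\dot\xi\ra+H'\dot\omega=0\},
\]
and the second fundamental form is a nonzero multiple of the restriction to $\mathcal T$ of the quadratic part of $\Theta$, namely
\[
Q=|\dot\xi|^2+2\la\dot\zeta,B\dot\omega\ra-|B\dot\omega|^2+\tfrac12H''[\dot\omega,\dot\omega].
\]
In Step 4 we show that $Q$ is nondegenerate on $\mathcal T_0=\{(\dot\xi,0,\dot\omega)\in\mathcal T:\dot\omega\in\fa\}$.

Granting this, let $(\dot\xi,\dot\zeta,\dot\omega)$ lie in the kernel of the bilinear form of $Q|_{\mathcal T}$. Pairing it with the vectors $(0,\zeta',0)$ gives $B\dot\omega=0$. Pairing it with $\mathcal T_0$ then gives $\dot\xi=0$ and $\dot\omega=0$. Finally, $\la\dot\zeta,B\omega'\ra=0$ whenever $H'\omega'=0$. By \eqref{radial} and $B\omega_0=0$, this holds for all $\omega'$. So the kernel has dimension at most $2n-\kappa$, and
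\[
\rank Q|_{\mathcal T}\ge(d+m-1)-(2n-\kappa)=m+\ell+\kappa-1=N-1 .
\]

\smallskip
\emph{Step 4: nondegeneracy on $\mathcal T_0$.} Let $b_1'$, $b_1''$ and $S''$ denote derivatives at $\omega_0$. By \eqref{H} and homogeneity,
\[
H'=b_1'+O(\eps),\qquad H''=r_\eps^{-1}(b_1''+\eps S'')+\eps^2R''(\omega_\eps)+O(\eps^3).
\]
The functions $b_1(\omega)$ and $2S(\omega)$ are the operator norm and the trace norm of $J_\omega$, so they are convex. Thus $b_1''$ and $S''$ are positive semidefinite. Let $\fa_0$ be the intersection of their kernels with $\fa$. It does not depend on $\eps$, and it contains $\omega_0$ by homogeneity. On the orthogonal complement of $\fa_0$ in $\fa$, the form $b_1''+S''$ is positive definite.

Suppose that $(\dot\xi,0,\dot\omega)\neq0$ lies in the kernel of $Q|_{\mathcal T_0}$. Then there is a Lagrange multiplier $c\in\R$ with
\begin{equation}\label{lagrange}
\dot\xi=c\,\xi_0,\qquad H''[\dot\omega,\omega']=c\,H'\omega'\quad\text{for all }\omega'\in\fa .
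\end{equation}
Taking $\omega'=\omega_0$ and using \eqref{radial}, we get $|c|\le C\eps^2|\dot\omega|$. In particular $\dot\omega\ne0$, and we normalize so that $|\dot\omega|=1$. The tangency condition gives $H'\dot\omega=-2c|\xi_0|^2=O(\eps^2)$.

Write $\dot\omega=v+v'$, with $v\in\fa_0$ and $v'\perp\fa_0$. Taking $\omega'=v'$ in \eqref{lagrange}, we obtain
\[
\eps\,(b_1''+S'')[v',v']\le(b_1''+\eps S'')[v',v']\le C\eps^2|v'| .
\]
So $v'=O(\eps)$. It follows that $|v|=1+O(\eps)$, $H'v=O(\eps)$ and $b_1'v=O(\eps)$. Taking $\omega'=v$ in \eqref{lagrange} now gives $\eps^2R''(\omega_\eps)[v,v]=O(\eps^3)$. Since $b_1''[v,v]=0$, we have
\[
(b_1^3)''(\omega_\eps)[v,v]=6\,b_1(\omega_\eps)(b_1'v)^2=O(\eps^2).
\]
By the formula for $R$, we conclude that $q(v)=O(\eps)$. For small $\eps$ this contradicts the definiteness of $q$. The proof is complete.
\end{proof}

We apply this to the three means. The dilations are automorphisms, so for $\mu_r$ and $\sigma_r$ we may take $r=1$. Let $\mathcal J_\beta$ be the Bessel function of order $\beta$, and put $\mathcal B_\beta(y^2)=y^{-\beta}\mathcal J_\beta(y)$. We recall (see \cite[Chapter IV]{SW}) that $\mathcal B_\beta'=-\frac12\mathcal B_{\beta+1}$ and
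\begin{equation}\label{bessel}
\mathcal B_\beta(y^2)=\sqrt{2/\pi}\;y^{-\beta-\frac12}\Big(\cos\big(y-\tfrac{\beta\pi}2-\tfrac\pi4\big)+O(y^{-1})\Big),\qquad y\to\infty .
\end{equation}

\begin{proof}[End of the proof of Theorems \ref{first} and \ref{second}]
For $\mu_1$ we have $F_1=0$, and $F$ is a multiple of $\mathcal B_{d/2-1}$. It satisfies $4sF''+2dF'+F=0$. Hence every positive zero $\rho$ is simple, and $F''(\rho)=-\frac d{2\rho}F'(\rho)\ne0$. The map $\omega\mapsto J_\omega$ is injective because $[\fv,\fv]=\fz$. So $q$ is definite, and Proposition \ref{criterion} gives Theorem \ref{first}.

The measure $\mu_{r,s}$ is the convolution of $\mu_r$ with a measure on $\fz$. So $f*\mu_r=0$ implies $f*\mu_{r,s}=0$, and Theorem \ref{second} follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{third}]
Normalize $\sigma$ to have mass one, and put $a=\frac m2-1$. Polar coordinates in $x$ and $t$ show that the projection of $\sigma$ on $\fv$ has density $c\,(1-|x|^4)_+^a$ with $c>0$. On the support of $\sigma$ we have $|t|^2=1-|x|^4$. Hence
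\[
F=c\,I_a,\qquad F_1=-\frac c{2m}I_{a+1},\qquad\text{where } I_a(|\eta|^2)=\int_\fv(1-|x|^4)_+^a\,e^{i\la\eta,x\ra}\,dx .
\]
The Fourier transform of $(1-|x|^2)_+^a$ is $\pi^{d/2}2^{d/2+a}\Gamma(a+1)\mathcal B_{d/2+a}(|\eta|^2)$ \cite[Chapter IV]{SW}. Expand $(1+|x|^2)^a$ in powers of $1-|x|^2$. This writes $(1-|x|^4)_+^a$ as the sum of $2^a(1-|x|^2)_+^a$, finitely many multiples of $(1-|x|^2)_+^{a+j}$ with $j\ge1$, and a compactly supported radial remainder with as many continuous derivatives as we please. With $\beta=\frac d2+a$ and $C_a=\pi^{d/2}2^{d/2+2a}\Gamma(a+1)$, it follows that
\[
I_a^{(j)}(y^2)=C_a(-\tfrac12)^j\,\mathcal B_{\beta+j}(y^2)+O(y^{-\beta-j-\frac32}),\qquad j=0,1,2 .
\]
The same holds with $a+1$ and $\beta+1$ in place of $a$ and $\beta$, and $C_{a+1}=2m\,C_a$. Put $C=c\,C_a\sqrt{2/\pi}$ and $\vartheta=y-\frac{\beta\pi}2-\frac\pi4$. By \eqref{bessel},
\begin{align*}
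F(y^2)&=Cy^{-\beta-\frac12}\big(\cos\vartheta+O(y^{-1})\big),&F'(y^2)&=-\tfrac C2y^{-\beta-\frac32}\big(\sin\vartheta+O(y^{-1})\big),\\
F''(y^2)&=O(y^{-\beta-\frac52}),&F_1(y^2)&=-Cy^{-\beta-\frac32}\big(\sin\vartheta+O(y^{-1})\big).
\end{align*}
So $F$ has arbitrarily large zeros $\rho=y^2$, and $|\sin\vartheta|\to1$ along them. The large zeros are therefore simple, with $F''(\rho)/F'(\rho)\to0$ and $F_1(\rho)/F'(\rho)\to2$. Thus $q(\omega)/F'(\rho)\to2|\omega|^2$, and $q$ is definite when $\rho$ is large. Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{remark}
Neither the commutation nor the condition $\mu(G)\ne0$ can be omitted from Theorem \ref{general}. On $\mathbb H^1$, take $0\ne\chi\in C_c^\infty(0,\infty)$ and consider the Schwartz function $f=\int\chi(\lambda)e^{i\lambda t-\lambda|x|^2/4}\,d\lambda$. Then $(\cL+i\partial_t)f=0$ and $(X_1-iX_2+1)(e^{-x_1}f)=0$, and $e^{-x_1}f$ is again a Schwartz function. Convolve the kernels of these two operators with a radial test function of integral one. The first gives a nonzero radial measure of mass zero, and the second a measure of mass one. Each of them annihilates a nonzero Schwartz function.
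\end{remark}

\begin{remark}
Lemma \ref{complete} also gives the two radius theorem on $H$-type groups asked for in \cite{NSY}. There $\Omega=\fz\setminus\{0\}$, and for $\mu_r$ the function $M_{\alpha\alpha}$ has the same zeros as $L^{n-1}_{|\alpha|}(\frac12|\lambda|r^2)$ (see \cite{T94}). Suppose that $r^2/s^2$ is not a quotient of two zeros of one Laguerre polynomial $L_k^{n-1}$, and that $f\in L^p(G)$ satisfies $f*\mu_r=f*\mu_s=0$. Then each $\Lambda_\alpha$ has empty support, so each $f_\psi$ is a polynomial. If $p<\infty$ this forces $f=0$. If $p=\infty$, then $f$ does not depend on $t$. The Euclidean two radius theorem \cite{Z} then gives $f=0$, provided that $r/s$ is not a quotient of zeros of $\mathcal J_{n-1}$.
\end{remark}

\begin{remark}
The number $N$ makes sense for every nilpotent Lie group. Our proof, however, relies on the fact that radial measures commute with $\cL$, and the computation in Lemma \ref{commute} is special to step two. We do not know whether Theorem \ref{first} holds on stratified groups of higher step, even for $p=2$.
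\end{remark}

\end{document}
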